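\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}

\title{Multicut-Uncut Is Fixed-Parameter Tractable:\\ A Framework for Constrained Multicuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two central separation problems are fixed-parameter tractable in the number $k$ of deletions. In \textsc{Multicut}, an arbitrary list of terminal pairs must be disconnected. In \textsc{Multiway Cut-Uncut}, given classes of terminals must stay connected and all different classes must be separated. Their common generalization, \textsc{Multicut-Uncut}, has one arbitrary list of pairs to disconnect and another to keep connected. It was known to be tractable when the number of pairs is a second parameter.

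We show that \textsc{Multicut-Uncut} is fixed-parameter tractable in $k$ alone. The algorithm is deterministic and runs in $2^{O(k^5\log k)}n^{O(1)}$ time, even with weights and with separate budgets for vertices and edges. It follows from a general theorem: a minimum-weight multicut of size at most $k$ can be found in FPT time under any hereditary side constraint whose effect across a small separator has boundedly many efficiently computable types.

The same theorem removes the number of pairs from the parameter in the $\cG$-\textsc{Multicut-Uncut} algorithm of Marx, O'Sullivan, and Razgon for vertex pairs. It also shows that an arbitrary list of cut pairs can be added to any CMSO-definable vertex selection problem whose extension version is FPT, giving a non-uniform FPT algorithm. In directed graphs, or with disjunctions of uncut pairs, the problem is W[1]-hard already for one cut pair.
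\end{abstract}

\begin{quote}\small
\noindent\textbf{2012 ACM Subject Classification}
Theory of computation $\rightarrow$ Fixed parameter tractability;
Mathematics of computing $\rightarrow$ Paths and connectivity problems
\end{quote}

\section{Introduction}
\label{sec:intro}

Many parameterized algorithms have a separation problem at their core: delete at most $k$ vertices or edges so that certain terminals can no longer reach each other. In \textsc{Multicut}, the demands form an arbitrary list of pairs. Whether this problem is fixed-parameter tractable (FPT) in $k$ alone was a leading question of the area until Marx and Razgon~\cite{MR} and Bousquet, Daligault, and Thomass\'e~\cite{BDT} answered it positively. Chu et al.~\cite{Chu} recently obtained the running time $k^{O(k)}n^{O(1)}$.

\emph{Cut-uncut} problems also demand that some connections survive. This defeats the usual argument that pushes a cut in one direction, since the pushed cut may sever a required connection. In \textsc{Multiway Cut-Uncut}, the terminals are partitioned into classes, and two terminals must stay connected exactly when they are in the same class. Chitnis et al.~\cite{CCHPP} proved this problem FPT, and Rai, Ramanujan, and Saurabh~\cite{RRS} handled separate vertex and edge budgets. Kenig~\cite{Kenig} introduced connectivity-preserving important separators and used them to solve the latter version in $2^{O(rk^2\log k)}n^{O(1)}$ time for $r$ classes. In all these results, the input prescribes the connectivity of \emph{every} pair of terminals. Marx, O'Sullivan, and Razgon~\cite{MOR} considered the general problem, in which only some pairs are prescribed. They proved it FPT in $k$ together with the number of pairs.

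Let $G$ be a finite simple undirected graph with $n$ vertices, and let $\cC$ be a set of pairs of distinct vertices, called \emph{cut pairs}. A \emph{multicut} is a vertex set that meets every path between the two ends of a cut pair. An instance of \textsc{Multicut-Uncut} also has a set $\cU$ of \emph{uncut pairs}, budgets $k_1,k_2$, and nonnegative integer weights on vertices and edges. Some vertices and edges may be forbidden for deletion. The task is to delete at most $k_1$ vertices and at most $k_2$ edges, of minimum total weight, so that no cut pair is joined by a path and every uncut pair is. Write $k=k_1+k_2$.

\paragraph*{Our contribution.}
We remove all dependence on the number of pairs from the parameter.

\begin{theorem}
\label{thm:mcu}
\textsc{Multicut-Uncut} can be solved deterministically in $2^{O(k^5\log k)}n^{O(1)}$ time.
\end{theorem}

To our knowledge, fixed-parameter tractability in $k$ is new even for unweighted vertex deletion. The theorem contains \textsc{Multicut}, \textsc{Weighted Multicut}~\cite{KMPSW}, and \textsc{Mixed Multiway Cut-Uncut} as special cases. We do not improve the best running times for those cases.

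Our proof uses only one feature of the uncut requirement: a small separator transmits a bounded amount of information about it. The next definition isolates this feature. Here $N_H(A)$ is the set of vertices outside $A$ that have a neighbor in $A$.

\begin{definition}
\label{def:local}
A family $\Phi$ of vertex subsets of a graph $H$ is \emph{$(k,g)$-local} if the following hold.
\begin{enumerate}
\item Membership in $\Phi$ of a set of size at most $k$ can be tested in $gn^{O(1)}$ time.
\item Given $A\subseteq V(H)$ with $|N_H(A)|\le 3k^3$, and sets $D\subseteq N_H(A)$ and $Y\subseteq A$ of size at most $k$, a \emph{type} $\tau_{A,D}(Y)$ can be computed in $gn^{O(1)}$ time. For fixed $A$ and $D$, there are at most $g$ types.
\item If $\tau_{A,D}(Y)=\tau_{A,D}(Y')$, then for every $Z\subseteq V(H)\setminus A$ with $Z\cap N_H(A)=D$,
\[
Y\cup Z\in\Phi\quad\Longleftrightarrow\quad Y'\cup Z\in\Phi.
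\]
\end{enumerate}
The family is \emph{hereditary} if it is closed under taking subsets.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $H$ be a graph with cut pairs $\cC$ and nonnegative integer vertex weights, and let $\Phi$ be hereditary and $(k,g)$-local. In deterministic time $2^{O(k^5\log k)}g^{O(k)}n^{O(1)}$, one can find a minimum-weight multicut $X\in\Phi$ with $|X|\le k$, or report that none exists.
\end{theorem}

The cut pairs play no role in Definition~\ref{def:local}. They are not local themselves, because arbitrarily many of them may straddle a small separator. The difficulty is to combine them with a local constraint.

We first represent all minimal multicuts by a list of \emph{track systems}. A track is an ordered list of candidates for one deleted vertex, and the cut pairs become monotone relations between tracks. Every track comes with a nested sequence of \emph{connected} sets that have small neighborhoods. An interval of a track therefore occupies a region of $H$ with a small interface. Connectivity of the nested sets implies that, however the tracks are divided into intervals, only linearly many pairs of regions overlap. This lets us merge intervals one at a time so that each interacts with few others, while a dynamic program keeps one partial solution per type.

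\subsection{Applications}

\paragraph*{Restricting the graph induced by the solution.}
For a graph class $\cG$, the problem $\cG$-\textsc{Multicut-Uncut} is the vertex-deletion version in which the deleted set $X$ must also satisfy $G[X]\in\cG$.

\begin{corollary}
\label{cor:G}
For every decidable class $\cG$ that is closed under induced subgraphs, $\cG$-\textsc{Multicut-Uncut} is FPT parameterized by $k$, also with weights.
\end{corollary}

The corresponding result in~\cite[Theorem~3.8]{MOR} has the number of pairs as a second parameter. The case of edgeless $\cG$ and no uncut pairs is \textsc{Stable Multicut}. Its tractability in $k$ was left open there and was later proved by Lokshtanov et al.~\cite{LPSSZ}.

\paragraph*{Adding cut pairs to other problems.}
Let $\varphi(X)$ be a formula of counting monadic second-order logic (CMSO) with one free vertex-set variable. Its \emph{extension problem} asks, given $G$, $Y\subseteq V(G)$, and $k$, whether some $X\supseteq Y$ with $|X|\le k$ satisfies $G\models\varphi(X)$.

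\begin{theorem}
\label{thm:cmso}
Suppose there is a constant $c$ such that, for every $k$, the extension problem of $\varphi$ is solvable in $O(n^c)$ time. Then there is a constant $c'$ such that, for every $k$, one can decide in $O(n^{c'})$ time whether $(G,\cC)$ has a multicut $X$ with $|X|\le k$ and $G\models\varphi(X)$.
\end{theorem}

The theorem holds on all graphs and does not assume that $\varphi$ is hereditary. It applies, for example, to multicuts that must induce a connected subgraph, where the extension problem is \textsc{Steiner Tree}. It also applies to multicuts whose deletion must leave a forest, a bipartite graph, or a planar graph; see~\cite{book} for the required algorithms. As in the CMSO theorem of~\cite{LRSZ}, the resulting algorithm is non-uniform in $k$. The algorithms of Theorems~\ref{thm:mcu} and~\ref{thm:main} are uniform.

\paragraph*{Related Work.}
Kenig's algorithm~\cite{Kenig} enumerates boundedly many connected subgraphs and protects one choice of them from deletion. Section~\ref{sec:example} shows that, with arbitrary uncut pairs, $n^{\Omega(k)}$ choices may be needed to cover all solutions. Treewidth reduction~\cite{MOR} supports general side constraints, but its bound grows with the number of pairs. The sparsification of~\cite{LPSSZ} is independent of that number and excludes a large clique as a topological minor. Bla\v{z}ej et al.~\cite{BJORS} study important cuts between two given sets whose source side satisfies a hereditary CMSO property.

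Our tracks come from the directed flow-augmentation theorem of Kim, Kratsch, Pilipczuk, and Wahlstr\"om~\cite{KKPW}. We apply it to the standard implication graph of the pair constraints. Flow-augmentation was used for \textsc{Weighted Multicut} in~\cite{KMPSW}. The scheme of merging intervals and keeping tables for small connected groups of them is due to Guillemot and Marx~\cite{GM}, and is the origin of twin-width~\cite{BKTW}. Hatzel et al.~\cite{Hatzel} combined flow-augmentation with twin-width to solve \textsc{Directed Multicut} with three pairs. The new ingredients here are the nested connected sets attached to each track and the linear bound on overlapping regions. They allow this scheme to carry information about the graph itself.

\subsection{Limits in directed graphs}

In a directed graph, an uncut pair $(a,b)$ requires that $b$ remain reachable from $a$. Kenig~\cite{Kenig} showed that directed connectivity-preserving important separators are too numerous to enumerate in FPT time. With arbitrary uncut pairs, the decision problem itself is hard. In undirected graphs, the same happens as soon as the requirements allow a choice between two pairs.

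\begin{theorem}
\label{thm:hard}
The following vertex-deletion variants of \textsc{Multicut-Uncut} are W[1]-hard parameterized by $k$, even with one cut pair:
\begin{enumerate}
\item the variant in directed graphs;
\item the undirected variant in which each uncut requirement lists two pairs, at least one of which must remain connected.
\end{enumerate}
\end{theorem}

\paragraph*{Organization.}
Section~\ref{sec:prelim} states the two results on which the main algorithm relies. Section~\ref{sec:tracks} constructs the track systems, and Section~\ref{sec:algo} optimizes over them and proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} derives Theorem~\ref{thm:mcu} and the other applications. Appendix~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries and Notation}
\label{sec:prelim}

Write $N_H[A]=A\cup N_H(A)$. A vertex set is \emph{connected} if it induces a connected subgraph, and we identify components with their vertex sets. The weight of a set $X$ is $\omega(X)=\sum_{x\in X}\omega(x)$. Polynomial factors may depend on the bit length of the weights. We assume $k\ge2$, since smaller budgets can be handled by exhaustive search.

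\subsection{Multicuts}

A multicut is \emph{minimal} if no proper subset of it is a multicut. It may contain ends of cut pairs; deletion prohibitions will be part of $\Phi$.

\begin{theorem}[\cite{MR}]
\label{thm:MR}
In deterministic time $2^{O(k^3)}n^{O(1)}$, one can find a multicut of size at most $k$ or report that none exists.
\end{theorem}

\subsection{Flow-Augmentation}

Let $\vec F$ be a digraph with unit arc capacities and distinct nodes $s,t$. For a set $Z$ of arcs, its \emph{source side} is the set $S$ of nodes reachable from $s$ in $\vec F-Z$. The set $Z$ is a \emph{star cut} if $t\notin S$ and every arc of $Z$ has its tail in $S$ and its head outside $S$. The \emph{core} of a star cut consists of its arcs whose heads can reach $t$ in $\vec F-Z$. A flow is a collection of $s,t$-paths in which no unit-capacity arc is used twice.

\begin{theorem}[{\cite[Theorem~3.2 of the arXiv version]{KKPW}}]
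\label{thm:FA}
In deterministic time $2^{O(k^4\log k)}n^{O(1)}$, one can compute a list of $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ pairs $(E^+,\cQ)$, where $E^+$ is a set of new arcs of infinite capacity and $\cQ$ is a maximum flow in $\vec F+E^+$. For every star cut $Z$ of size at most $k$, some pair on the list has the following properties.
\begin{enumerate}
\item The source side of $Z$ is the same in $\vec F$ and in $\vec F+E^+$.
\item Each path of $\cQ$ contains exactly one arc of $Z$, and these arcs form the core of $Z$ in $\vec F+E^+$.
\end{enumerate}
\end{theorem}

\subsection{A Small Example}
\label{sec:example}

Let $G$ consist of the two paths
\[
s,u_0,a_1,u_1,\ldots,a_N,u_N,t\qquad\text{and}\qquad s,v_0,b_1,v_1,\ldots,b_N,v_N,t.
\]
Only the vertices $u_j$ and $v_j$ may be deleted. The cut pair is $\{s,t\}$, and the uncut pairs are all $\{a_i,b_i\}$. The solutions of size two are the sets $\{u_j,v_j\}$. After this deletion, the first $j$ uncut pairs are connected through $s$ and the others through $t$. Hence any subgraph of $G-\{u_j,v_j\}$ that connects all uncut pairs contains every $u_i$ with $i\ne j$. Protecting it rules out every other solution.

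Take $k/2$ copies of this graph that share $s$ and $t$. There are $(N+1)^{k/2}$ solutions, each needing its own protected subgraph, and weights can make any of them the unique optimum. Yet the solutions are easy to describe: in each copy, choose one vertex $u_j$ and one vertex $v_{j'}$ subject to $j\le j'$ and $j'\le j$. The next section gives such a description for all minimal multicuts.

\section{Tracks for Minimal Multicuts}
\label{sec:tracks}

A \emph{track} is a nonempty sequence of distinct vertices; we compare its vertices by their order in the sequence. A \emph{relation} between tracks $Q$ and $Q'$ is a set of forbidden pairs in $Q\times Q'$. It is \emph{monotone} if, after possibly reversing one or both tracks, replacing either member of a forbidden pair by a later vertex gives another forbidden pair.

\begin{definition}
\label{def:system}
A \emph{track system} of $H$ consists of a set $X_0$ of at most $k$ vertices and $q\le k^2$ tracks in $F=H-X_0$, which may share vertices, together with the following data.
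\begin{enumerate}
\item For each track $x_1,\ldots,x_\ell$, a \emph{sweep}: nonempty connected sets $M_1\subseteq\cdots\subseteq M_{\ell+1}$ of $F$ such that $|N_F(M_j)|\le k$ for all $j$, and
\[
x_j\in N_F(M_j)\cap M_{j+1}\qquad(1\le j\le\ell).
\]
\item For each two tracks, at most three monotone relations between them.
\end{enumerate}
A \emph{selection} $p=(p_1,\ldots,p_q)$ chooses one vertex from each track. It is \emph{valid} if it chooses no forbidden pair. Put $X(p)=X_0\cup\{p_1,\ldots,p_q\}$.
\end{definition}

\begin{theorem}
\label{thm:tracks}
Given $H$, $\cC$, and $k$, one can compute in deterministic time $2^{O(k^5\log k)}n^{O(1)}$ a list of track systems such that:
\begin{enumerate}
\item[(a)] for every valid selection $p$ of every system, $X(p)$ is a multicut;
\item[(b)] every minimal multicut of size at most $k$ equals $X(p)$ for a valid selection $p$ of some system.
\end{enumerate}
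\end{theorem}

\subsection{Structural Properties of Minimal Multicuts}

\begin{definition}
Let $F$ be a graph with a \emph{root} $w$ and a set $\cP$ of vertex pairs. A connected set $R\ni w$ is \emph{tight} if $|N_F(R)|\le k$, no pair of $\cP$ lies inside $R$, and every $x\in N_F(R)$ has a \emph{witness}. A witness is a pair $\{z,z'\}\in\cP$ with $z'\in R$, together with a path from $x$ to $z$ that meets $N_F[R]$ only in $x$. We allow $z=x$.
\end{definition}

\begin{lemma}
\label{lem:tight}
Let $W$ be a multicut of $H$, and let $X$ be a minimal multicut with $|X|\le k$. Put $X_0=X\cap W$ and $F=H-X_0$. For $w\in W\setminus X_0$, let $R_w$ be the component of $H-X$ containing $w$. Let $\cP_w$ consist of the cut pairs that lie in $F$ and all pairs $\{w,w'\}$ with $w'\in W\setminus(X_0\cup R_w)$. Then $R_w$ is tight for $(F,w,\cP_w)$, and
\[
X=X_0\cup\bigcup_{w\in W\setminus X_0}N_F(R_w).
\]
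\end{lemma}

\begin{proof}
We have $N_F(R_w)\subseteq X\setminus X_0$, and $R_w$ contains no pair of $\cP_w$. It remains to find witnesses and to cover $X\setminus X_0$.

Let $x\in X\setminus X_0$. By minimality, some path $P$ joins a cut pair and meets $X$ only in $x$. This path contains a vertex $w'\in W$. Since $x\notin W$, we have $w'\notin X$. The part of $P-x$ containing $w'$ lies in $R_{w'}$ and contains an end $z'$ of $P$. In particular, $x\in N_F(R_{w'})$, which proves the displayed equality. The other part of $P-x$, if there is one, lies in a different component of $H-X$, because $X$ is a multicut. Thus the subpath from $x$ to the other end of $P$ gives a witness for $x$ and $R_{w'}$.

Now suppose $x\in N_F(R_w)$. If $R_w=R_{w'}$, we have just found a witness. Otherwise $\{w,w'\}\in\cP_w$, and a path from $x$ through $R_{w'}$ to $w'$ is a witness.
\end{proof}

A \emph{rooted family} is a collection of at most $k$ pairwise disjoint tracks that avoid the root. It is \emph{aligned} with $R$ if its tracks cover $N_F(R)$ and each track consists of some vertices of $R$, followed by exactly one vertex of $N_F(R)$, followed by vertices outside $N_F[R]$.

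\begin{lemma}
\label{lem:aligned}
Given $(F,w,\cP)$, one can compute in $2^{O(k^4\log k)}n^{O(1)}$ time a list of $2^{O(k^4\log k)}(\log n)^{O(k^3)}$ rooted families such that every tight set is aligned with one of them.
\end{lemma}

\begin{proof}
Build a digraph $\vec F$ with two layers $i\in\{1,2\}$.
\begin{itemize}
\item For each vertex $v$, layer $i$ has nodes $v_i^-,v_i^+$ and the arc $e_i(v)=(v_i^-,v_i^+)$.
\item For each edge $uv$, layer $i$ has the arcs $(u_i^+,v_i^-)$ and $(v_i^+,u_i^-)$.
\item For each pair $\{y,z\}\in\cP$, add the arcs $(y_1^+,z_2^-)$ and $(z_1^+,y_2^-)$.
\end{itemize}
Put $s=w_1^+$ and $t=w_2^-$, and apply Theorem~\ref{thm:FA} with parameter $2k$. For each returned flow of value at most $2k$ and each subset of at most $k$ of its paths, turn every chosen path into the sequence of vertices $v$ whose arcs $e_1(v)$ it traverses. Output the result if no sequence is empty. The sequences are disjoint because the arcs $e_1(v)$ have unit capacity. They avoid $w$ because $e_1(w)$ enters $s$.

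Let $R$ be tight. Let $S$ be the set of nodes reachable from $s$ after deleting all arcs $e_i(x)$ with $x\in N_F(R)$, and let $Z$ consist of those deleted arcs whose tails lie in $S$. Then $S$ is the source side of $Z$, and $|Z|\le2k$. No arc returns from layer two to layer one. Since $R$ is connected,
\begin{equation}
\label{eq:S}
v_1^+\in S\iff v\in R,\qquad\text{and}\qquad v_1^-\in S\ \text{ for all }v\in N_F[R]\setminus\{w\}.
\end{equation}
A path from $s$ that avoids the deleted arcs can enter layer two only at a partner of a vertex of $R$, and such a partner lies outside $R$. To reach $t$, it would then have to traverse $e_2(x)$ for some $x\in N_F(R)$. Hence $t\notin S$. Each arc of $Z$ is the only arc entering its head, so its head lies outside $S$. Therefore $Z$ is a star cut.

For $x\in N_F(R)$, the arc $e_1(x)$ belongs to $Z$ by~\eqref{eq:S}. It also belongs to the core. Indeed, follow the witness path in layer one from $x$ to $z$, cross to the copy of $z'$ in layer two, and continue inside $R$ to $t$. Adding arcs cannot remove $e_1(x)$ from the core.

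Take the pair $(E^+,\cQ)$ promised for $Z$. Some path of $\cQ$ contains $e_1(x)$ and no other arc of $Z$. Its part before $e_1(x)$ lies in $S$. Its part after $e_1(x)$ reaches $t$ without using $Z$, and therefore avoids $S$. By~\eqref{eq:S}, the corresponding track has vertices of $R$ before $x$ and vertices outside $N_F[R]$ after $x$. These tracks, one for each $x\in N_F(R)$, form an aligned family on our list.
\end{proof}

\subsection{Characterization by Selections}

Fix $(F,w,\cP)$ and a rooted family $Q_1,\ldots,Q_m$, and let $B$ be the set of its vertices. For $u\in B\cup\{w\}$, let $K(u)$ be the set of vertices reachable from $u$ in $F-(B\setminus\{u\})$. Then $N_F(K(u))\subseteq B$.

Given a selection $p$ from these tracks, call a vertex \emph{passed} if it is $w$ or precedes $p_i$ on some track $Q_i$. Define
\[
R(p)=\bigcup_{u\text{ passed}}K(u),
\]
and let $C(p)$ be the component of $F-\{p_1,\ldots,p_m\}$ containing $w$. Note that $R(p)$ contains no selected vertex. We call $p$
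\begin{itemize}
\item \emph{closed} if $v\le p_j$ whenever $u$ is passed and $v\in Q_j\cap N_F(K(u))$;
\item \emph{safe} if $R(p)$ contains no pair of $\cP$.
\end{itemize}
Selections are compared coordinatewise.

\begin{lemma}
\label{lem:closed}
The following statements hold.
\begin{enumerate}
\item If $p$ is closed, then $C(p)\subseteq R(p)$.
\item If $p\le p'$ are closed, then $C(p)\subseteq C(p')$.
\item If the family is aligned with a tight set $R$, then the selection $p^*$ consisting of $N_F(R)$ is closed and safe, and $C(p^*)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ is closed, every neighbor of a set $K(u)$ with $u$ passed is itself passed or selected. Thus $N_F(R(p))\subseteq\{p_1,\ldots,p_m\}$, which gives the first statement. For the second, $C(p)\subseteq R(p)\subseteq R(p')$. Hence the connected set $C(p)$ contains $w$ and avoids the vertices selected by $p'$.

For the third, every passed vertex $u$ lies in $R$. Since $N_F(R)\subseteq B$, we have $K(u)\subseteq R$. This gives safety. It also gives $N_F(K(u))\subseteq N_F[R]$, and closedness follows because vertices after $p_j^*$ lie outside $N_F[R]$. Finally, $R$ is connected and its neighborhood is the selected set.
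\end{proof}

Closedness and safety are conjunctions of conditions of the forms
\begin{equation}
\label{eq:conditions}
p_i>u\ \Longrightarrow\ p_j\ge v,
\qquad\qquad
\neg\,(p_i>u\ \wedge\ p_j>u'),
\end{equation}
and of their versions in which $u$ or $u'$ is $w$, which is always passed. A condition may involve no track, one track, or two tracks. For $i\ne j$, the conditions involving both $Q_i$ and $Q_j$ form three monotone relations: the implications from $i$ to $j$, the implications from $j$ to $i$, and the negative conditions.

It remains to construct the sweeps. Flow-augmentation adds artificial arcs, so consecutive vertices of a track need not be close to each other in $F$. We recover connected sets from the largest closed selections.

\begin{lemma}
\label{lem:sweep}
In polynomial time, one can compute for each track $Q_i$ a possibly empty subsequence that has a sweep in $F$. If the family is aligned with a tight set, the subsequence contains $p_i^*$.
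\end{lemma}

\begin{proof}
Fix $x\in Q_i$. Start with $p_i=x$ and with the last vertex of every other track. As long as a passed vertex $u\in Q_j$ violates closedness, lower $p_j$ to $u$. Every closed selection whose $i$th coordinate is at most $x$ remains coordinatewise at most $p$, since it cannot pass $u$ either. When the process stops, only $w$ can violate closedness. If it does, no such closed selection exists. Otherwise the process has found the largest one, which we denote by $p^x$.

Put $M(x)=C(p^x)$. This set is connected, and its neighborhood consists of selected vertices, so $|N_F(M(x))|\le k$. Keep $x$ if $p^x$ exists and $x\in N_F(M(x))$. Since the tracks are disjoint, a kept vertex satisfies $p_i^x=x$.

If $x<x'$ are kept, then $p^x\le p^{x'}$, so $M(x)\subseteq M(x')$ by Lemma~\ref{lem:closed}. The vertex $x$ is adjacent to $M(x)$ and is not selected by $p^{x'}$. Hence $x\in M(x')$. The sets $M(x)$ of the kept vertices, followed by the component of $F$ containing $w$, therefore form a sweep.

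Finally, suppose the family is aligned with a tight set $R$, and let $x=p_i^*$. Then $p^x$ exists and $p^*\le p^x$. Thus $p_i^x=x$ and $R\subseteq M(x)$. Since $x$ is adjacent to $R$ and lies outside $M(x)$, it is kept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tracks}]
Use Theorem~\ref{thm:MR} to find a multicut $W$ with $|W|\le k$. If there is none, output the empty list. Try every set $X_0\subseteq W$ and every partition of $W\setminus X_0$. Put $F=H-X_0$. For each $w\in W\setminus X_0$, let $\cP_w$ consist of the cut pairs in $F$ and the pairs joining $w$ to the vertices in other blocks of the partition. Try every choice of one rooted family for each $w$ from the list given by Lemma~\ref{lem:aligned} for $(F,w,\cP_w)$.

For each root, form the closedness and safety conditions of its family. Restrict each track to the subsequence from Lemma~\ref{lem:sweep}, and then remove the vertices that violate a condition involving only this track. A subsequence of a track with a sweep again has a sweep, and restrictions of monotone relations are monotone. Discard the choice if a track becomes empty or a condition involving no track fails. Otherwise output the tracks of all roots, with their sweeps and relations. There are at most $k^2$ tracks. Tracks of different roots have no relations between them.

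For (a), let $p$ be valid, and suppose a path in $H-X(p)$ joins a cut pair. The path contains some $w\in W\setminus X_0$. The restriction $p'$ of $p$ to the tracks of $w$ is closed and safe. The path lies in $C(p')\subseteq R(p')$, contradicting safety.

For (b), let $X$ be a minimal multicut with $|X|\le k$. Take $X_0=X\cap W$ and the partition of $W\setminus X_0$ given by the components of $H-X$. By Lemmas~\ref{lem:tight} and~\ref{lem:aligned}, we can choose a family aligned with $R_w$ for every $w$. By Lemmas~\ref{lem:closed} and~\ref{lem:sweep}, the vertices of the sets $N_F(R_w)$ survive on their tracks and form a valid selection $p$. Lemma~\ref{lem:tight} gives $X(p)=X$.

The number of choices is $2^{O(k^5\log k)}(\log n)^{O(k^4)}$. Distinguishing whether $\log n\le a^2$ shows that $(\log n)^a\le a^{2a}+O(n)$. This gives the stated time bound.
\end{proof}

\section{Optimizing over a Track System}
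\label{sec:algo}

Fix a track system of $H$ and a $(k,g)$-local family $\Phi$. A selection $p$ is \emph{good} if it is valid, $|X(p)|\le k$, and $X(p)\in\Phi$. Its weight is $\omega(X(p))$.

\begin{theorem}
\label{thm:dp}
A good selection of minimum weight can be found, if one exists, in deterministic time $2^{O(k^2\log k)}g^{O(k)}n^{O(1)}$.
\end{theorem}

\paragraph*{Phase 1: Intervals and Links.}
Let $I=(x_a,\ldots,x_b)$ be an interval of a track with sweep $M_1,\ldots,M_{\ell+1}$. Its \emph{region}, \emph{extended region}, and \emph{interface} are
\[
U(I)=(M_b\setminus M_a)\cup\{x_b\},\qquad
U^+(I)=M_{b+1}\setminus M_a,\qquad
\partial I=N_F(M_a)\cup N_F(M_b).
\]
Let $I^+$ be $I$ together with the next vertex of its track, if there is one. We have $I\subseteq U(I)\subseteq U^+(I)$. Disjoint intervals of one track have disjoint extended regions, and $J\subseteq I$ implies $U(J)\subseteq U(I)$. Also $|\partial I|\le2k$. Since $x_b\in\partial I$, a vertex of $U(I)\setminus\partial I$ lies in $M_b\setminus N_F[M_a]$. Hence
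\begin{equation}
\label{eq:interface}
\text{every $F$-neighbor of a vertex of $U(I)\setminus\partial I$ lies in $U(I)\cup\partial I$.}
\end{equation}

A relation is \emph{mixed} on $I\times J$ if it forbids some but not all pairs in this product. Intervals $I,J$ of different tracks are \emph{linked} if $U(I)\cap U(J)\ne\emptyset$ or some relation between their tracks is mixed on $I\times J$. They are \emph{weakly linked} if the same holds with $U^+(I),U^+(J)$ and $I^+\times J^+$. Linked intervals are weakly linked.

The next lemma is where connectivity of the sweeps is used.

\begin{lemma}
\label{lem:density}
If two tracks are partitioned into $r$ and $r'$ intervals, then at most $(k+3)(r+r')$ pairs of these intervals are weakly linked.
\end{lemma}

\begin{proof}
First consider one monotone relation. Number the intervals $I_1,\ldots,I_r$ and $J_1,\ldots,J_{r'}$ in the directions in which the forbidden pairs are closed upward. In that direction, every vertex of $I_{a+1}^+$ is at least every vertex of $I_a^+$, and likewise for the second track. If $I_a^+\times J_c^+$ contains a forbidden pair, then all pairs of $I_{a+d}^+\times J_{c+d}^+$ are forbidden for $d\ge1$. Each diagonal therefore contains at most one mixed product. The three relations account for at most $3(r+r')$ pairs.

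Now consider extended regions. A region $U^+(I)=M_{b+1}\setminus M_a$ has at most $k$ components in $F$. Indeed, $M_{b+1}$ is connected and $M_a$ is nonempty, so each component contains a vertex of $N_F(M_a)$. Call the components of the $r$ extended regions of the first track \emph{pieces}. There are at most $kr$ pieces, and they are pairwise disjoint.

We count pairs consisting of a piece and an interval $J$ of the second track whose extended region meets it. For at most $kr$ of these pairs, $J$ is the first such interval for the piece. In any other pair, write $U^+(J)=M'_{d+1}\setminus M'_c$, using the sweep of the second track. The piece has a vertex outside $M'_c$. It also meets an earlier extended region, which lies inside $M'_c$. Being connected, it meets $N_F(M'_c)$. For each $J$, at most $k$ disjoint pieces can do so. This gives at most $kr+kr'$ pairs in total.
\end{proof}

\paragraph*{Phase 2: The Merging Order.}
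A \emph{division} partitions every track into intervals. Its \emph{link graph} has these intervals as vertices and the linked pairs as edges. Put $\Delta=8(k+3)q$.

\begin{lemma}
\label{lem:merge}
In polynomial time, one can compute a sequence of divisions with the following properties. The first consists of singletons, the last has one interval per track, and each step merges two consecutive intervals of one track. Every link graph in the sequence has maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
The \emph{weak degree} of an interval is the number of intervals of the division that are weakly linked to it. Suppose consecutive intervals $I_1,I_2$ are merged into $I$. Then $U^+(I)=U^+(I_1)\cup U^+(I_2)$, and $I^+$ is the union of the overlapping sets $I_1^+$ and $I_2^+$. Hence an interval weakly linked to $I$ is weakly linked to $I_1$ or to $I_2$. The weak degree of $I$ is at most the sum of the two old weak degrees, and no other weak degree increases.

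Suppose the current division has $N\ge2q$ intervals. By Lemma~\ref{lem:density}, their weak degrees sum to at most $2(k+3)qN$. There are at least $(N-q)/2\ge N/4$ disjoint pairs of consecutive intervals. For one of these pairs, the weak degrees sum to at most $\Delta$; merge it. Throughout this process, every non-singleton interval has weak degree at most $\Delta$, and therefore degree at most $\Delta$.

A singleton $\{x\}$ has region $\{x\}$. On each other track, it meets at most one region. For each of the three relations, the forbidden partners of $x$ form a prefix or a suffix, so the relation is mixed on at most one product $\{x\}\times J$. Thus a singleton has degree at most $4q\le\Delta$.

Once $N<2q$, all degrees are below $2q$, and we finish by merging in any order.
\end{proof}

\paragraph*{Phase 3: Tables of Partial Selections.}
A \emph{cluster} of a division is a nonempty set of intervals, at most one from each track, that is connected in the link graph. A \emph{partial selection} on a cluster chooses one vertex from each of its intervals. It is \emph{admissible} if it chooses no forbidden pair and at most $k$ distinct vertices.

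A selection $p$ determines one interval on each track. The components of the link graph induced on these intervals are the \emph{clusters of $p$}. Different clusters of $p$ have disjoint regions, so a good selection has at most $k$ clusters.

For a cluster $\Gamma$, define
\[
U=\bigcup_{I\in\Gamma}U(I),\qquad
\partial=X_0\cup\bigcup_{I\in\Gamma}\partial I,\qquad
A=U\setminus\partial.
\]
By~\eqref{eq:interface}, $N_H(A)\subseteq\partial$. Moreover, $|\partial|\le k+2kq\le3k^3$. Consider an admissible partial selection on $\Gamma$ with vertex set $Y\subseteq U$. For $D\subseteq N_H(A)$ with $|D|\le k$, its \emph{signature at $D$} is
\[
\bigl(\,Y\cap\partial,\ |Y|,\ \tau_{A,D}(Y\cap A)\,\bigr).
\]

\begin{lemma}
\label{lem:exchange}
Let $p$ be good, let $\Gamma$ be a cluster of $p$, and put $D=X(p)\cap N_H(A)$. Let $Y$ be the vertex set of the restriction of $p$ to $\Gamma$. Replace this restriction by an admissible partial selection on $\Gamma$ that has the same signature at $D$ and a vertex set $Y'$ with $\omega(Y')\le\omega(Y)$. The resulting selection $p'$ is good, has the same clusters, and has weight at most that of $p$.
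\end{lemma}

\begin{proof}
Both selections use the same intervals, so they have the same clusters. An interval of $\Gamma$ is not linked to any interval of $p$ outside $\Gamma$. No relation is mixed on such a product, and $p$ chooses an allowed pair from it. Hence $p'$ also does. Together with admissibility, this makes $p'$ valid.

Vertices selected outside $\Gamma$ lie in regions disjoint from $U$, and $X_0$ is disjoint from $U$ as well. Thus $X(p)=Y\cup X_1$ and $X(p')=Y'\cup X_1$ for a set $X_1$ disjoint from $U$. The size is unchanged and the weight does not increase.

Put $Z=X_1\cup(Y\cap\partial)=X_1\cup(Y'\cap\partial)$. Then $Z$ avoids $A$ and $Z\cap N_H(A)=D$. We have $X(p)=(Y\cap A)\cup Z$ and $X(p')=(Y'\cap A)\cup Z$. The two types agree, so $X(p')\in\Phi$ by Definition~\ref{def:local}.
\end{proof}

The algorithm follows the sequence of Lemma~\ref{lem:merge} and maintains a table of admissible partial selections for every cluster. In the first division, each cluster has a unique partial selection, which is stored if it is admissible.

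Suppose $I_1,I_2$ are merged into $I$. A cluster not containing $I$ was already a cluster, and keeps its table. For each cluster $\Gamma$ containing $I$, do the following.
\begin{enumerate}
\item For each $h\in\{1,2\}$, replace $I$ by $I_h$ in $\Gamma$, and split the resulting set into its components in the previous link graph. These components are clusters of the previous division. If there are at most $k$ of them, form all combinations of one table entry from each.
\item Discard the combinations that are not admissible.
\item For each $D\subseteq N_H(A)$ with $|D|\le k$, and each signature at $D$ that occurs, keep one combination of minimum weight with that signature. The kept combinations form the table of $\Gamma$.
\end{enumerate}
In the last division, all selections have the same clusters. If there are at most $k$, try all combinations of their table entries and return a good one of minimum weight, if any. When $q=0$, this just tests $X_0$.

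\begin{proof}[Proof of Theorem~\ref{thm:dp}]
Assume that a good selection exists. We prove the following invariant for each division:
\begin{quote}
There is a good selection $p$ of minimum weight whose restriction to each of its clusters is stored in the table of that cluster.
\end{quote}
It holds in the first division. Consider a step that merges $I_1,I_2$ into $I$, and let $p$ satisfy the invariant before the step. If $I$ is not an interval of $p$, its clusters and their tables do not change.

Otherwise $p$ used some $I_h$, and now has a cluster $\Gamma$ containing $I$. Every interval linked to $I_h$ is linked to $I$. Therefore the other new clusters of $p$ are old clusters of $p$, and so are the components obtained from $\Gamma$ in step~1 for this $h$. There are at most $k$ of them. Hence the restriction of $p$ to $\Gamma$ is generated, and it is admissible. Let $D=X(p)\cap N_H(A)$, and replace the restriction by the entry kept for its signature at $D$. By Lemma~\ref{lem:exchange}, the result satisfies the invariant. In the last division, the invariant shows that the algorithm returns an optimum.

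For the running time, the sets $D$ and $Y\cap\partial$ are subsets of $\partial$ of size at most $k$. Each table therefore has at most $k^{O(k)}g$ entries. Computing one table takes $k^{O(k^2)}g^{O(k)}n^{O(1)}$ time. A cluster has at most $q$ intervals, so it can be traced by a walk of length at most $2q$ from any of its members. Thus at most $(\Delta+1)^{2q}=2^{O(k^2\log k)}$ clusters contain a given interval, and they can be listed within a polynomial factor of this bound. There are at most $qn$ singleton intervals and at most $qn$ merging steps. This proves the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Theorem~\ref{thm:dp} on every system from Theorem~\ref{thm:tracks}, and return the lightest set $X(p)$ found. By part~(a) of Theorem~\ref{thm:tracks}, it is a multicut in $\Phi$ of size at most $k$. If a solution exists, then some optimal solution is a minimal multicut, because $\Phi$ is hereditary and weights are nonnegative. By part~(b), this solution is $X(p)$ for a good selection of one of the systems.
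\end{proof}

\section{Applications}
\label{sec:apps}

\subsection{Proof of Theorem~\ref{thm:mcu}}

Subdivide every edge of the input graph, and give the new vertex the weight and the deletion status of the edge. Call the resulting graph $G$. We now delete only vertices, with budget $k_1$ for original vertices and $k_2$ for subdivision vertices. Connectivity between surviving original vertices is represented exactly. Declare all ends of uncut pairs forbidden for deletion.

Let $H$ be obtained from $G$ by adding an edge between the ends of each uncut pair. Let $\Phi$ consist of the sets $X$ that respect both budgets, contain no forbidden vertex, and leave every uncut pair connected \emph{in $G-X$}. This family is hereditary. For $X\in\Phi$, the graphs $G-X$ and $H-X$ have the same components. Hence the solutions of our instance are exactly the multicuts of $H$ that belong to $\Phi$.

\begin{lemma}
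\label{lem:uncut}
The family $\Phi$ is $(k,2^{O(k^3\log k)})$-local in $H$.
\end{lemma}

\begin{proof}
Membership can be tested in polynomial time. Let $A,D,Y$ be as in Definition~\ref{def:local}. Put
\[
T=N_H(A)\setminus D,\qquad G_Y=G[(A\setminus Y)\cup T].
\]
Call an uncut pair \emph{inner} if it has an end in $A$. Since the pair is an edge of $H$, both its ends lie in $N_H[A]$.

Give $Y$ the type \emph{dead} if $Y\cup D$ contains a forbidden vertex. Also give it this type if an inner pair has its ends in different components of $G_Y$, one of which avoids $T$. Otherwise the type consists of:
\begin{itemize}
\item the numbers of original vertices and of subdivision vertices in $Y$;
\item the partition $\pi$ of $T$ given by the components of $G_Y$;
\item the partition $\pi'$ of $T$ given by the components of $G_Y$ after the inner pairs are added as edges.
\end{itemize}
Since $|T|\le3k^3$, there are $2^{O(k^3\log k)}$ types. Each is computable in polynomial time.

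Let $X=Y\cup Z$, where $Z$ avoids $A$ and $Z\cap N_H(A)=D$. A component of $G_Y$ that avoids $T$ is a component of $G-X$. Hence a dead type implies $X\notin\Phi$.

Suppose the type is not dead. The type and $Z$ determine whether $X$ respects the budgets and prohibitions. Connectivity in $G-X$ between vertices outside $A$ is determined by $Z$ and $\pi$. This settles the pairs that are not inner. We claim that all inner pairs are connected in $G-X$ exactly when each block of $\pi'$ lies in one component of $G-X$. If they are all connected, adding them as edges joins no two components of $G-X$, which gives one direction. Conversely, the ends of an inner pair lie either in one component of $G_Y$, or in two components that both meet $T$ within the same block of $\pi'$. This gives the other direction. Since $T$ lies outside $A$, the condition on $\pi'$ is also determined by $Z$ and the type.
\end{proof}

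Theorem~\ref{thm:main} with this value of $g$ takes $2^{O(k^5\log k)}n^{O(1)}$ time, which proves Theorem~\ref{thm:mcu}.\qed

\subsection{Proof of Corollary~\ref{cor:G}}

Use the preceding construction without subdividing edges, and add the requirement $G[X]\in\cG$ to $\Phi$. The family remains hereditary. Extend the type of $Y$ by the isomorphism class of $G[Y\cup D]$, where isomorphisms must fix $D$ pointwise. There are $2^{O(k^2)}$ such classes, and the class can be computed by trying all orderings of $Y$. Every neighbor of $Y$ in $Z$ lies in $D$. Hence this class and $Z$ determine $G[Y\cup Z]$ up to isomorphism. Testing membership in $\cG$ for a graph with at most $k$ vertices takes time bounded by a computable function of $k$. Theorem~\ref{thm:main} applies.\qed

\subsection{Proof of Theorem~\ref{thm:cmso}}

Fix $k$, take $H=G$, and define
\[
\Phi=\{\,Y\subseteq V(G):\ \text{some $X\supseteq Y$ has $|X|\le k$ and $G\models\varphi(X)$}\,\}.
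\]
This family is hereditary, and its membership test is the extension problem. Supersets of multicuts are multicuts. Thus the instance has a solution exactly when $\Phi$ contains a multicut, which necessarily has size at most $k$. It remains to prove that $\Phi$ is local.

The statement $Y\in\Phi$ is a CMSO sentence $\psi$ about the graph $G$ with the set $Y$ marked. Consider marked graphs with an ordered boundary. Two of them are \emph{compatible} if their boundaries have the same size and are marked in the same positions. Compatible graphs are \emph{glued} by identifying their boundaries. Two compatible graphs are \emph{equivalent} if gluing them to any compatible third graph gives the same truth value of $\psi$. For each bound on the boundary size, this equivalence has finitely many classes~\cite{Courcelle,Meta}. Hence there is a finite set of \emph{tests}, depending only on $\varphi$ and $k$, that distinguishes any two compatible inequivalent graphs whose boundary has size at most $3k^3$. We build these tests into the algorithm.

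Given $A,D,Y$, let $G_A$ be the graph on $N_G[A]$ formed by the edges with an end in $A$. Give it the boundary $N_G(A)$ in a fixed order, and mark $Y\cup D$. Let $\tau_{A,D}(Y)$ be the vector of truth values of $\psi$ on the gluings of this graph with all compatible tests. Computing it takes a constant number of calls to the extension algorithm, on graphs with $n+O(1)$ vertices.

Equal vectors imply equivalence. The graph $G$ with $Y\cup Z$ marked is the gluing of the marked graph $G_A$ with the graph $G-A$ in which $Z$ is marked. Therefore the types satisfy Definition~\ref{def:local}, with $g$ depending only on $\varphi$ and $k$. Theorem~\ref{thm:main} gives an algorithm whose exponent depends only on $c$.\qed

\appendix
\section{Hardness in Directed Graphs and for Disjunctions}
\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \textsc{Multicolored Independent Set}, which is W[1]-hard~\cite{book}. Its input is a graph $G_0$ whose vertex set is partitioned into nonempty classes $V_1,\ldots,V_k$. The question is whether some independent set contains one vertex from each class.

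Create $k$ internally disjoint $s,t$-paths, where the internal vertices of the $i$th path are the vertices of $V_i$. The only cut pair is $(s,t)$, and only vertices of $G_0$ may be deleted. A set of at most $k$ such vertices separates $s$ from $t$ exactly when it contains one vertex from each class. The vertices added below create no new $s,t$-path.

For the first variant, direct the paths from $s$ to $t$. For each edge $uv$ of $G_0$, add vertices $a_{uv},b_{uv}$, the arcs from $a_{uv}$ to $u$ and $v$, and the arcs from $u$ and $v$ to $b_{uv}$. Make $(a_{uv},b_{uv})$ an uncut pair. It remains connected exactly when at least one of $u,v$ survives.

For the second variant, attach two pendant vertices $v',v''$ to each vertex $v$ of $G_0$. They remain connected exactly when $v$ survives. For each edge $uv$ of $G_0$, require that $\{u',u''\}$ or $\{v',v''\}$ remain connected.

In both constructions, the solutions are exactly the independent sets of $G_0$ with one vertex from each class.
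\end{proof}

\end{document}
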